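\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[KdV limit on an almost optimal time scale]
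{KdV limit of the Euler-Poisson system on an almost optimal time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Gardner-Morikawa scaling, we prove that solutions of the ion Euler-Poisson system on the line, with Sobolev profiles of any size, exist up to times of order $1/\e$. For one-directional data they converge to solutions of the Korteweg-de Vries equation uniformly for $t=o(1/(\e|\log\e|))$. Convergence can fail at times of order $1/\e$. The main step is a bound of order $t\log t$ for the KdV equation linearized about an arbitrary smooth solution.
\end{abstract}
\maketitle

\section{Introduction}
Ion-acoustic waves in a plasma with Boltzmann electrons are described by
\begin{equation}\label{EP}
\p_tn+\p_x(nu)=0,\qquad
\p_tu+u\p_xu+T_i\frac{\p_xn}{n}=-\p_x\phi,\qquad
\p_x^2\phi=e^\phi-n .
\end{equation}
Here $x\in\R$, and $n,u,\phi$ stand for the ion density, the ion velocity and the potential. The ion temperature $T_i\ge0$ is fixed, and the other physical constants are set to one.

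Guo and Pu \cite{GP} proved that waves of amplitude $\e$ and wavelength $\e^{-1/2}$ follow the Korteweg-de Vries equation for physical times $O(\e^{-3/2})$. We determine, up to one logarithm, how long this approximation lasts: until physical times of order $\e^{-5/2}$.

\subsection{Formal KdV expansion}
Let $V=\sqrt{1+T_i}$. The change of variables $\e^{1/2}(x-Vt)\to x$, $\e^{3/2}t\to t$ turns \eqref{EP} into
\begin{equation}\label{EPs}
\begin{split}
&\e\p_tn-V\p_xn+\p_x(nu)=0,\\
&\e\p_tu-V\p_xu+u\p_xu+T_i\p_xn/n=-\p_x\phi,\\
&\e\p_x^2\phi=e^\phi-n .
\end{split}
\end{equation}
Put $U^\e=\e^{-1}(n-1,u,\phi)$ and expand $U^\e=U^{(1)}+\e U^{(2)}+\cdots$, with $U^{(j)}=(n^{(j)},u^{(j)},\phi^{(j)})$. The first orders give $U^{(1)}=(1,V,1)n^{(1)}$ and
\begin{gather}
\p_tn^{(1)}+Vn^{(1)}\p_xn^{(1)}+\frac1{2V}\p_x^3n^{(1)}=0,\label{kdv}\\
u^{(2)}=Vn^{(2)}-\frac V2(n^{(1)})^2+\frac1{2V}\p_x^2n^{(1)}.\label{rel2}
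\end{gather}
The higher profiles solve inhomogeneous linearized KdV equations. With $n^{(1)}(t)=-3V^{-2}q(t/2V)$, equation \eqref{kdv} and its linearization become
\begin{align}
q_t&=K_3(q):=-q_{xxx}+6qq_x,\label{KdV}\\
w_t&=-w_{xxx}+6(qw)_x.\label{lin}
\end{align}
Let $\Phi_t$ be the flow of \eqref{KdV}, and let $S(t)=d\Phi_t(q(0))$ be the flow of \eqref{lin}.

We use the following classical facts \cite{KPV,MGK,Lax,GGKM}, for integers $s\ge2$. The map $\Phi_t$ is smooth on $H^s$, and both flows preserve the Schwartz class. Equation \eqref{KdV} conserves the $L^2$ norm and a functional $\frac12\int(\p_x^sq)^2+\cdots$, whose density is a differential polynomial with $2s+4-2j$ derivatives in each term of degree $j$. By the Gagliardo-Nirenberg inequality these two quantities control $\|q\|_{H^s}$. Finally,
\begin{equation}\label{comm5}
d\Phi_t(q)K_5(q)=K_5(\Phi_tq),\qquad K_5(q)=\p_x^5q-10qq_{xxx}-20q_xq_{xx}+30q^2q_x .
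\end{equation}

The energy method bounds $S(t)$ by $e^{Ct}$. Our first result replaces this by
\[
\ell(t)=(1+t)\log(2+t).
\]
We write $\|\cdot\|$ for the $L^2$ norm and set
\[
\|w\|_{X^k}=\|w\|_{H^k}+\sup_x\Big|\int_0^xw\,dy\Big|,\qquad\text{so that }H^k\cap L^1\subset X^k .
\]

\begin{theorem}\label{thmlin}
Let $k\ge0$ be an integer and $\|q(0)\|_{H^{k+20}}\le M$. There is $C=C(k,M)$ such that for all $t\ge0$,
\[
\|S(t)w\|_{H^k}\le C\ell(t)\|w\|_{X^{k+10}},\qquad \|S(t)w\|_{H^{-9}}\le C\ell(t)\|w\| .
\]
\end{theorem}

No smallness, weighted decay or spectral condition is imposed on $q$. Differentiating a soliton with respect to its speed shows that linear growth does occur.

\subsection{Main result}
\begin{theorem}\label{main}
There is an absolute integer $s_0$ with the following property. Let $T_i\ge0$ and $M\ge1$, let $k\ge2$ be an integer, and put $s=k+s_0$. There exist $\e_0,c_0,C>0$, depending only on $T_i,M,k$, such that the following holds for $0<\e<\e_0$ and $0\le t\le c_0/\e$.

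\smallskip
\par 1) If $\|(n_0-1,u_0)\|_{H^s}\le M\e$, then the solution of \eqref{EPs} with data $(n_0,u_0)$ exists on $[0,c_0/\e]$, and $\|U^\e(t)\|_{H^{s-1}}\le C$.

\smallskip
\par 2) Assume in addition that
\begin{equation}\label{prep}
\|n^{(1)}_0\|_{H^s}\le M,\qquad \|(n_0-1,u_0)-\e(1,V)n_0^{(1)}\|_{H^s}\le M\e^2,
\end{equation}
and let $n^{(1)}$ solve \eqref{kdv} with data $n_0^{(1)}$. Then
\begin{equation}\label{err}
\|U^\e(t)-U^{(1)}(t)\|_{H^j}\le C\e\,\ell(t)\,(1+t)^{\frac{j+11}{k+11}},\qquad -11\le j\le k .
\end{equation}
Moreover,
\begin{equation}\label{conv}
\sup_{0\le t\le t_\e}\|U^\e(t)-U^{(1)}(t)\|_{H^{s-2}}\to0\qquad\text{whenever }\ t_\e\,\e|\log\e|\to0 .
\end{equation}

\par 3) If \eqref{prep} holds with $X^s$ in place of $H^s$, then
\[
\|U^\e(t)-U^{(1)}(t)\|_{H^k}\le C\e(1+t)\log(2+t).
\]

\par 4) In the setting of 2), suppose that $\|(n_0^{(2)},u_0^{(2)})\|_{H^s}\le M$, that \eqref{rel2} holds at $t=0$, and that
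\[
\|(n_0-1,u_0)-\e(1,V)n_0^{(1)}-\e^2(n_0^{(2)},u_0^{(2)})\|_{H^s}\le M\e^3.
\]
Then, with a profile $U^{(2)}$ independent of $\e$,
\[
(n-1,u,\phi)=\e U^{(1)}+\e^2U^{(2)}+\e^3U_R^\e,\qquad \|U^\e_R(t)\|_{H^k}\le C(1+t)^7 .
\]
\end{theorem}

\begin{remark}\label{sharp}
The time scale in \eqref{conv} and the bound in 3) are optimal up to the logarithm. Let $N(x)=\frac3V\operatorname{sech}^2(\sqrt{V/2}\,x)$, so that $N(x-t)$ solves \eqref{kdv}. By Bae and Kwon \cite[Theorems 1.1 and 1.2]{BK}, for small $\e'$ the system \eqref{EP} has a solution depending only on $\sqrt{\e'}(x-(V+\e')t)$, with profile $(n-1,u,\phi)=\e'(1,V,1)N+O(\e'^2)$. The error bound holds for every derivative and with an exponential weight.

Take $\e'=\e(1+\e)$. In the variables of \eqref{EPs} this wave has speed $1+\e$, and it satisfies the hypothesis of 3) with $n_0^{(1)}=N$. In any $H^j$ its distance from $U^{(1)}$ is at least $\|N(\cdot-\e t)-N\|_{H^j}-C\e$. This is $\gtrsim\e t$ for $1\ll t\le1/\e$.
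\end{remark}

\begin{remark}
We do not know whether the logarithm is needed, and we have not optimized $s_0$. In particular we ask more derivatives of the initial remainder than \cite{GP}, where it is essentially in $H^2$. Part 1) allows waves in both directions, whereas 2)--4) concern one-directional waves, as in \cite{GP}.
\end{remark}

The main theorem of \cite{GP} bounds the $\e^3$ remainder by a constant $C_\tau$ on each fixed interval $[0,\tau]$. Part 4) makes this constant polynomial and allows $\tau=c_0/\e$. Parts 2) and 3) need the data to be prepared only to first order.

The other justifications known to us for \eqref{EP} and related plasma models, such as \cite{LLS,HK13,KW}, also concern bounded intervals of scaled time. For the Boussinesq equation and the FPUT lattice, Hong and Jang \cite{HJ1,HJ2} recently reached $t\sim|\log\e|$, with much rougher data than ours. Results for special data, such as \cite{BK} and the conditional theorem of \cite{BCM}, are global in time but confined to solitary waves and their neighborhoods. We are not aware of an earlier result for general data on a time interval of length $\e^{-a}$, $a>0$, even for existence.

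There are three difficulties. The first is to keep the solution smooth. The KdV integrals are almost conserved, but their time derivatives lose regularity at frequencies of order $\e^{-1/2}$, where the KdV dispersion is inaccurate. We repair them by normal form corrections, following the modified energy method \cite{HITW}. This works because the group velocity of \eqref{EP} stays strictly below $V$ at nonzero frequencies. One argument covers both $T_i>0$ and $T_i=0$.

The second is Theorem \ref{thmlin}. For decaying potentials, \eqref{lin} was solved by squared eigenfunctions in \cite{GGKM,Sachs}. However, Sobolev norms of $q$ do not control the Jost solutions on the spectrum. We therefore work at complex energies $z$, and the kernel of $S(t)$ becomes a contour integral of $A^2$, where $A$ is a product of Jost solutions at two space-time points. Exchanging the two Jost solutions gives a product $B$. Either $A$ or $B$ may be exponentially large, but $AB$ is not, and $A-B$ is entire. At each energy we select the smaller of the two and pay for the choice with a $\bar\p$ term. This resembles the $\bar\p$ steepest descent method \cite{MM}, with a phase that is not explicit. Our use of the diagonal Green's function is influenced by \cite{KV}. On the torus, linear growth of an integrable tangent flow follows from Birkhoff coordinates; Choi \cite{Choi} used this to obtain polynomial error bounds for a lattice approximation of NLS.

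The third is that the KdV residual has size $\e$, so Theorem \ref{thmlin} alone gives the error $\e t^2\log t$. Kodama's transformation \cite{Kod} reduces the residual to a multiple of $\e K_5$, which is harmless by \eqref{comm5}. This normal form was computed for ion-acoustic waves in \cite{HiKo}, and for water waves and FPUT in \cite{Bam,GPR}. As noted for FPUT in \cite{BaCaMa}, the resulting approximation was only justified on the KdV time scale. The transformation contains $q_x\p_x^{-1}q$, which is unbounded on $H^s$, so we realize it as a change of the space variable.

Section 2 contains the estimates for \eqref{EPs}. Section 3 is independent of it and proves Theorem \ref{thmlin}. Section 4 combines the two. Auxiliary letters are local to each section, and two technical lemmas are proved in the Appendix.

\section{Uniform energy estimates: the Euler-Poisson system}
\subsection{Reduction}
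In this section we drop the terms $-V\p_x$ from \eqref{EPs}. This is a translation and changes no Sobolev norm. We write $\p=\p_x$, $D=-i\p$ and $h=\sqrt\e$.

Let $S^j$ be the class of smooth, real, \emph{even} functions with $|m^{(i)}(\xi)|\lesssim_i\la\xi\ra^{j-i}$. The operator $m(hD)$ is also denoted by $m$. Put
\[
J=(1+\xi^2)^{-1},\qquad c=(T_i+J)^{1/2},\qquad \omega=\xi c .
\]
Then $c,\omega'\in S^0$ and $1/c\in S^1$. As operators,
\[
c=V+\e c_2\p^2=V+\frac{\e}{2V}\p^2+\e^2c_4\p^4,\qquad c_2,c_4\in S^{-2}.
\]
From $\omega'=c+\xi c'=(T_i+J^2)/c$ we get
\begin{equation}\label{group}
0<\omega'\le V,\qquad V-\omega'(\xi)\asymp\xi^2/\la\xi\ra^2 .
\end{equation}

Write $(n,u,\phi)=(e^{\e\rho},\e v,\e\varphi)$ and $G(y)=\e^{-2}(e^{\e y}-1-\e y)$. The Poisson equation reads
\begin{equation}\label{Poi}
\varphi=J\rho+\e\Psi,\qquad \Psi=J\big(G(\rho)-G(\varphi)\big).
\end{equation}
The functions $r_\sigma=\frac12(v+\sigma c\rho)$, $\sigma=\pm1$, satisfy
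\begin{equation}\label{r}
\p_tr_\sigma+\frac\sigma\e c\p r_\sigma+v\p r_\sigma+F_\sigma=0,\qquad
F_\sigma=\frac\sigma2[c,v]\p\rho+\frac12\p\Psi ,
\end{equation}
where $v=r_++r_-$ and $\rho=c^{-1}(r_+-r_-)$. Put $r=(r_+,r_-)$ and $W_\sigma=\p^sr_\sigma$.

We assume a priori that $\|r\|_{H^s}\le K$. Constants may depend on $K$, and $\e$ is small in terms of $K$. By $s_*$ we denote an integer independent of $s$, which may increase finitely many times; $s_0$ is chosen large compared with its final value. The symbols $\cO$ and $\cX$ denote functions that are bounded, uniformly in $\e$ and $t$, in $H^{s-s_*}$ and in $X^{s-s_*}$ respectively. Thus $\p\cO=\cX$ and $\cO\cdot\cO=\cX$.

A \emph{coefficient} is a real polynomial in $r$ and its derivatives of order at most $s_*$. We denote by $\cA$ the class of finite sums
\[
\sum a\,m\p W_\sigma+O_{L^2}(1),\qquad a\text{ a coefficient},\quad m\in S^{-1}.
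\]
Its elements are $O(1/h)$ in $L^2$. For $m\in S^0$ and a coefficient $a$, Taylor's formula for $\xi m(\xi)$ shows that $[m\p,a]$ is bounded on $L^2$, and that
\begin{equation}\label{commut}
[m\p,a]=a_x(\xi m)'+\e a_{xx}\tilde m\p+O_{L^2\to L^2}(\e),\qquad \tilde m\in S^{-2}.
\end{equation}
In particular, $\cA$ is stable under multiplication by coefficients and under multipliers in $S^0$.

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{LF}
The functions $\rho,\varphi,\Psi$ are bounded in $H^{s-1}$, and $F=F^{(2)}+F^{(3)}$. Here $F^{(2)}$ is a finite sum of bilinear multipliers in $r$ with symbols $ih^{-1}f(h\xi,h\eta)$. Each $f$ is smooth, real and odd, vanishes to third order at the origin, and satisfies
\begin{equation}\label{fb}
|\p_\xi^i\p_\eta^jf|\lesssim\min\big(\la\xi\ra^{-i}\la\eta\ra^{i+3},\ \la\eta\ra^{-j}\la\xi\ra^{j+3}\big).
\end{equation}
Furthermore,
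\begin{gather}
\|F\|_{H^{s-1}}\lesssim1,\quad \p^sF\in\cA,\qquad
\|F\|_{H^{s-3}}\lesssim\e,\quad \p^{s-2}F\in\e\cA,\qquad \p^sF^{(3)}\in\e\cA,\label{Ftop}\\
F^{(3)}=\e^2\cO,\qquad F_\sigma=\e P_\sigma(r)+\e^2\cX,\label{Flow}
\end{gather}
where $P_\sigma$ is a quadratic differential polynomial with three derivatives in each term.
\end{lemma}

\begin{lemma}\label{Lgrad}
Let $j\in\{0,2,4\}$. Let $\mathcal M(r)$ be the integral of a differential polynomial whose monomials have degree at least three and at most $2s-j$ derivatives. Then each component of its gradient has the form
\[
\p^{s-j}\Big(\sum aW_\sigma\Big)+O_{H^{j+1-s}}(1),
\]
where the coefficients $a$ come from the monomials $a\,\p^{2s-j}r_\sigma$ of that component.
\end{lemma}

For fixed $\e$, the map $F$ loses no derivatives. Hence \eqref{r} is a symmetric hyperbolic system perturbed by a skew-adjoint multiplier and a semilinear term. It is locally well posed in $H^s$, and the solution continues while $\|r\|_{H^s}\le K$. As usual, the computations below are justified by regularizing the data.

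\subsection{Energy estimates}
We write $R\equiv0$ if $R=\frac d{dt}O(\e)+O(\e)$.

\begin{lemma}\label{Lnf}
For all signs $\sigma,\tau,\vartheta$:
\par (i) $\e\la Y,W_\tau\ra\equiv0$ for $Y\in\cA$;
\par (ii) $\la(\p r_\vartheta)\,mW_\sigma,W_\tau\ra\equiv0$ for $m\in S^0$ with $m(0)=0$;
\par (iii) $\la r_\vartheta\,m\p W_\sigma,W_\tau\ra\equiv0$ for $m\in S^{-1}$ with $m(0)=0$.
\end{lemma}
\begin{proof}
By \eqref{r} and \eqref{Ftop},
\[
\p_tW_\sigma+\sigma\e^{-1}c\p W_\sigma+v\p W_\sigma\in\cA .
\]
Every coefficient $a$ satisfies $\e\p_ta=a^\circ+O_{L^\infty}(\e)$ with a coefficient $a^\circ$, and $r_\vartheta^\circ=-\vartheta V\p r_\vartheta$. Let $N\in S^0$, or let $N=\e\tilde m\p$ with $\tilde m\in S^{-1}$. Then \eqref{commut} gives
\begin{equation}\label{nf}
\e\frac d{dt}\la aNW_\sigma,W_\tau\ra
=(\tau-\sigma)\la acN\p W_\sigma,W_\tau\ra+\la(a^\circ+\tau a_x\omega')NW_\sigma,W_\tau\ra+\e\la\cA,W\ra .
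\end{equation}
The transport terms contribute $O(\e)$, because $[aN,v\p]$ is bounded. For the second kind of $N$ we have $\|N\|_{L^2\to L^2}\lesssim h$, and the last term is simply $O(\e)$.

\emph{Proof of (i).} Consider $\e\la am\p W_\sigma,W_\tau\ra$ with $m\in S^{-1}$. If $\sigma=\tau$, it equals $-\frac\e2\la[m\p,a]W_\sigma,W_\sigma\ra=O(\e)$. If $\sigma\ne\tau$, multiply \eqref{nf} by $\e$ and take $N=m/c\in S^0$.

\emph{Proof of (ii).} If $\sigma\ne\tau$, write $m=\e m_1\p^2$ with $m_1\in S^{-2}$, and take $N=\e(m_1/c)\p$. The second term on the right of \eqref{nf} is then covered by (i). This works with any coefficient in place of $\p r_\vartheta$. If $\sigma=\tau$, take $a=r_\vartheta$ and $N=m/(\sigma\omega'-\vartheta V)$, which belongs to $S^0$ by \eqref{group}.

\emph{Proof of (iii).} If $\sigma\ne\tau$, take $N=m/c$. Since $N(0)=0$, the second term on the right of \eqref{nf} was treated in the proof of (ii). If $\sigma=\tau$, the form equals $-\frac12\la[m\p,r_\vartheta]W_\sigma,W_\sigma\ra$, and we use \eqref{commut}, (i) and (ii).
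\end{proof}

For $\mathcal M$ and $j$ as in Lemma \ref{Lgrad}, part (i) implies
\begin{equation}\label{rule}
\e\,d\mathcal M[Z]\equiv0\qquad\text{if }\|Z\|_{H^{s-j-1}}\lesssim1\text{ and }\p^{s-j}Z\in\cA .
\end{equation}

\begin{lemma}\label{Lcub}
Let $b$ be smooth, real and odd on the plane $\xi_1+\xi_2+\xi_3=0$, and let it vanish to order $2s+3$ at the origin. For each choice of $\eta$ among the three frequencies, write the other two as $\xi$ and $-\xi-\eta$. Assume that for $j\le3$,
\[
|\p_\eta^jb|\lesssim\la\xi\ra^{2s}\la\eta\ra^3\quad\text{when }|\eta|\le|\xi|,
\]
and that $\p_\eta^jb|_{\eta=0}$ is a symbol of order $2s$. Then every cubic form in $r$ with symbol $ih^{-2s-1}b(h\xi_1,h\xi_2,h\xi_3)$ is $\equiv0$.
\end{lemma}
\begin{proof}
Split the plane into three cones, according to which frequency $\eta$ has the smallest modulus. In such a cone $|\xi|\asymp|\xi+\eta|$. Put $\beta=b/(\xi^s(\xi+\eta)^s)$. We have $|\p_\eta^3\beta|\lesssim\la\eta\ra^3$, by the order of vanishing if $|\xi|\le1$ and by the growth condition if $|\xi|\ge1$.

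For $j=0,1,2$, the function $\p_\eta^j\beta(\xi,0)$ is a smooth symbol of order $0$. It vanishes to order $3-j$ at $0$ and has the parity of $j+1$. Taylor's formula therefore gives
\[
h^{-1}\beta(h\xi,h\eta)=\xi m_0(h\xi)+\eta m_1(h\xi)+\e\eta^2\xi m_2(h\xi)+O(\e\la\eta\ra^6),
\]
with $m_0,m_2\in S^{-1}$, $m_1\in S^0$ and $m_0(0)=m_1(0)=0$. The last term contributes $O(\e)$.

The first three terms are $O(\e(|\xi|+|\eta|)^3)$. Outside the cone, $|\eta|$ is comparable to the largest frequency, so after multiplication by $\xi^s(\xi+\eta)^s$ they are $O(\e\max|\xi_i|^{2s}\min|\xi_i|^3)$. We may thus extend them to the whole plane at a cost $O(\e)$. They then give the forms (iii), (ii) and (i) of Lemma \ref{Lnf}.
\end{proof}

\begin{proposition}\label{Plife}
If $\|r(0)\|_{H^s}\le M$, there are $c_0,K_0>0$ such that, for small $\e$, the solution exists on $[0,c_0/\e]$ and satisfies $\|r(t)\|_{H^s}\le K_0$.
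\end{proposition}
\begin{proof}
The system conserves the energy
\[
\e^{-2}\int\Big(\tfrac12nu^2+T_i(n\log n-n+1)+\tfrac\e2\phi_x^2+(\phi-1)e^\phi+1\Big)dx .
\]
It equals $\frac12\int(v^2+\rho\,c^2\rho)+O(\e)=\|r\|^2+O(\e)$. Hence $\|r(t)\|^2\le M^2+O(\e)$.

Let $I_\sigma(y)=\frac12\int(\p^sy)^2+\cdots$ be the conserved functional of $y_t+\frac\sigma{2V}y_{xxx}+yy_x=0$. By translation invariance, $I_\sigma'(y)y_x=\p\cJ_\sigma(y)$ for a differential polynomial $\cJ_\sigma$. The quadratic part of $\cJ_\sigma$ is a primitive of $(-1)^sy_x\p^{2s}y$. Its symbol $\mathfrak j(\xi_1,\xi_2)$ is therefore homogeneous of degree $2s$ and divisible by $\xi_1\xi_2$. The other terms of $\cJ_\sigma$ have at most $2s-2$ derivatives.

Set $\mathcal M_\sigma=\int r_{-\sigma}\cJ_\sigma(r_\sigma)$ and $Y_\tau=\tau c_2\p^3r_\tau$. From \eqref{r},
\begin{align*}
\frac d{dt}I_\sigma(r_\sigma)&=\int\p r_{-\sigma}\,\cJ_\sigma(r_\sigma)-dI_\sigma[F_\sigma+\sigma\e c_4\p^5r_\sigma],\\
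\e\frac d{dt}\mathcal M_\sigma&=2\sigma V\int\p r_{-\sigma}\,\cJ_\sigma(r_\sigma)-\e\,d\mathcal M_\sigma[Y+v\p r+F].
\end{align*}
Since $\mathcal M_\sigma=O(1)$,
\[
\frac d{dt}I_\sigma(r_\sigma)\equiv-dI_\sigma[F_\sigma]-\sigma\e\,dI_\sigma[c_4\p^5r_\sigma]
+\frac{\sigma\e}{2V}d\mathcal M_\sigma[Y]+\frac{\sigma\e}{2V}d\mathcal M_\sigma[v\p r+F].
\]
Call these terms $R_1,\dots,R_4$. We show that each is $\equiv0$.

\emph{Estimate of $R_1$.} For the part of $I_\sigma$ of degree at least three, use \eqref{rule} with $j=2$ and $Z=F/\e$. The term $\la W_\sigma,\p^sF^{(3)}_\sigma\ra$ is covered by \eqref{Ftop} and Lemma \ref{Lnf}(i). The term $\la W_\sigma,\p^sF_\sigma^{(2)}\ra$ is a sum of cubic forms with $b=\xi_3^{2s}f(\xi_1,\xi_2)$. If $\eta$ is $\xi_1$ or $\xi_2$, the hypotheses of Lemma \ref{Lcub} follow from \eqref{fb}. If $\eta=\xi_3$, then $\p_\eta^jb$ vanishes at $\eta=0$ and is $O(\la\eta\ra^{2s}\la\xi\ra^3)$, which also suffices.

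\emph{Estimate of $R_2$.} For the part of $I_\sigma$ of degree at least four, use \eqref{rule} with $j=4$. For the cubic part, $b$ is a homogeneous polynomial of degree $2s-2$ times
\[
\sum_i\gamma(\xi_i)=\gamma(\xi)-\gamma(\xi+\eta)+\gamma(\eta),\qquad \gamma=\xi^5c_4 .
\]
Since $\gamma$ has order three, this factor and its $\eta$-derivatives are $O(\la\xi\ra^2\la\eta\ra)$, and they are symbols of order two at $\eta=0$. So Lemma \ref{Lcub} applies.

\emph{Estimate of $R_3$.} For the part of $\mathcal M_\sigma$ of degree at least four, use \eqref{rule} with $j=2$. For the cubic part, up to a constant,
\[
b=\mathfrak j(\xi_1,\xi_2)\big(\tilde\omega(\xi_1)+\tilde\omega(\xi_2)-\tilde\omega(\xi_3)\big),\qquad\tilde\omega=\omega-V\xi .
\]
The function $\tilde\omega$ is odd, has order one, and vanishes to third order at $0$. If $\eta=\xi_3$, the bracket has order zero in $\xi$. Otherwise $\mathfrak j$ contains the factor $\eta$. In both cases Lemma \ref{Lcub} applies.

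\emph{Estimate of $R_4$.} For $F$, use \eqref{rule} with $j=0$. Since $\xi_1\xi_2$ divides $\mathfrak j$, the only monomial of top order in the gradient of $\mathcal M_\sigma$ is a multiple of $r_{-\sigma}\p^{2s}r_\sigma$, in the component $\sigma$. By Lemma \ref{Lgrad} and an integration by parts,
\[
d\mathcal M_\sigma[v\p r]=\text{const}\cdot\la r_{-\sigma}W_\sigma,\p^s(v\p r_\sigma)\ra+O(1)=O(1).
\]

We conclude that $I_\sigma(r_\sigma(t))\le C(M)+C(K)\e(1+t)$. Together with the $L^2$ bound, this gives $\|r(t)\|_{H^s}\le K_0$ as long as $C(K)\e(1+t)\le1$, with $K_0\ge M$ independent of $K$. Take $K=2K_0$, then $c_0$ and $\e$ small, and use continuity in time.
\end{proof}

\subsection{Control of $r_-$}
\begin{proposition}\label{Pminus}
In Proposition \ref{Plife}, assume also that $\|r_-(0)\|_{H^{s-4}}\le\delta\le M\e$. Then, after decreasing $c_0$, we have $r_-(t)=(\delta+\e^2(1+t))\cO$ on $[0,c_0/\e]$.
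\end{proposition}
\begin{proof}
Write $F_-^{(2)}=B_0(r_+,r_+)+B_1(r_-,r_+)+B_2(r_-,r_-)$. Both $yy_{xxx}$ and $y_xy_{xx}$ are derivatives. So \eqref{Flow} gives $B_0=\e\p\Pi(r_+)+\e^2\cO$, with a quadratic differential polynomial $\Pi$. Let $j=s-s_*$. Since $|f|\lesssim(|\xi|+|\eta|)^3$,
\[
\|B_2\|_{H^j}\lesssim\e\|r_-\|_{H^{j+3}}\|r_-\|_{H^1}\lesssim\e\|r_-\|_{H^j}.
\]
Set $Z=\la D\ra^j\big(r_--\frac{\e^2}{2V}\Pi(r_+)\big)$. The correction cancels $\e\p\Pi$. Using the usual commutator estimate for $[\la D\ra^j,r_-]\p$, we obtain
\[
\p_tZ=\e^{-1}c\p Z+AZ-r_-\p Z+O_{L^2}\big(\e^2+\e\|Z\|+\|Z\|^2\big).
\]
Here $A=\operatorname{Op}[-ia]$. We write $\operatorname{Op}[b]Z$ for the bilinear multiplier with symbol $b(\xi,\eta)$, acting on $Z$ at frequency $\xi$ and on $r_+$ at frequency $\eta$, and
\[
a(\xi,\eta)=\frac{\la\xi+\eta\ra^j}{\la\xi\ra^j}\big(\xi+h^{-1}f(h\xi,h\eta)\big)
\]
with $f$ as in Lemma \ref{LF}.

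Say that $b$ has order $\nu$ if $|b|+\la\xi\ra|\p_\xi b|\lesssim\la\xi\ra^\nu\la\eta\ra^{j+C}$ with an absolute $C$. Powers of $\la\eta\ra$ of this size are absorbed by $r_+\in H^s$ when $s_*$ is large. By Young's inequality, operators of order $0$ are bounded on $L^2$. By the mean value theorem, so are their commutators with operators of order $1$ and with $r_-\p$.

By \eqref{fb}, $a$ has order $1$ and $\nabla a$ has order $0$. Hence
\[
A+A^*=\operatorname{Op}\big[-i(a(\xi,\eta)-a(\xi+\eta,-\eta))\big]=\operatorname{Op}[-i\eta b]
\]
with $b$ of order $0$. Define
\[
\mathcal C=\operatorname{Op}\Big[-b\Big/\Big(V+\int_0^1\omega'(h\xi+\theta h\eta)\,d\theta\Big)\Big],
\]
which has order $0$ by \eqref{group}. Since $\e\p_tr_+=-V\p r_++O_{H^{s-3}}(\e)$, we have
\[
A+A^*+\e\p_t\mathcal C+[\mathcal C,c\p]=O_{L^2\to L^2}(\e).
\]
Thus $y^2=\|Z\|^2+\e\la\mathcal CZ,Z\ra\asymp\|Z\|^2$ satisfies $y'\lesssim\e^2+\e y+y^2$, with $y(0)\lesssim\delta+\e^2$. For small $c_0$, a continuity argument gives $y\lesssim\e$ on $[0,c_0/\e]$. Gronwall's lemma then gives $y\lesssim\delta+\e^2(1+t)$.
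\end{proof}

\section{Long time estimates: the linearized KdV equation}
Let $q$ be a real Schwartz solution of \eqref{KdV}. Constants depend only on a bound for $\|q(0)\|_{H^{20}}$, unless we say otherwise. Put $\p^{-1}=-\int_x^\infty$. If $w$ is a Schwartz solution of \eqref{lin}, then $f=\p^{-1}w$ solves the adjoint equation
\begin{equation}\label{adj}
f_t=-f_{xxx}+6qf_x .
\end{equation}

\begin{proposition}\label{Pkey}
For such $w$ and $f$, $\|f(t)-f(0)\|\lesssim\ell(t)\|w(0)\|_{X^8}$.
\end{proposition}
\begin{proof}
We have $f(t)-f(0)=\int_0^t(6qw-w_{xx})$. So the $H^2$ energy estimate settles the case $t\le1$. It also allows us to assume, by cutting off $f(0)$, that $w(0)$ vanishes on some half-line $[Y,\infty)$. For $t\ge1$ and such data, the claim follows from Lemmas \ref{Lrep} and \ref{Lker} below, together with \eqref{Rb}.
\end{proof}

\subsection{Reduction}
Let $L=-\p^2+q$ and $\mu=2+\sup_{x,t}|q|$. The spectrum of $L$ lies in $\Sigma=[2-\mu,\infty)$. For $z=\lambda+i\eta\notin\Sigma$, put
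\[
\delta=\operatorname{dist}(z,\Sigma),\qquad\kappa=(1+|z|)^{1/2},\qquad \vartheta=\sqrt z\,(x+4zt),\quad\Im\sqrt z>0 .
\]
The Jost solutions $\psi_\pm\sim e^{\pm i\vartheta}$, $x\to\pm\infty$, are holomorphic in $z$ and solve the Lax pair
\begin{equation}\label{Lax}
\psi_{xx}=(q-z)\psi,\qquad\psi_t=(2q+4z)\psi_x-q_x\psi .
\end{equation}
As $|z|\to\infty$, uniformly in $x$, for bounded $t$, and up to both sides of the real axis,
\begin{equation}\label{Jost}
\p_x^j(e^{\mp i\vartheta}\psi_\pm-1)=O(|z|^{-1/2}),\qquad j\le2 .
\end{equation}
See \cite{Lax,DT}. The constants in \eqref{Jost} depend on Schwartz norms, and we use \eqref{Jost} only qualitatively.

Let $\cW(\psi_1,\psi_2)=\psi_1\psi_2'-\psi_1'\psi_2$ and $\cW=\cW(\psi_+,\psi_-)$. The kernel of $(L-z)^{-1}$ is $G(x,y)=\psi_+(\max(x,y))\psi_-(\min(x,y))/\cW$. Its diagonal is $g=\psi_+\psi_-/\cW$.

The following identities are checked by differentiation. If $\psi_1,\psi_2$ solve \eqref{Lax} at energies $z_1,z_2$, then the form
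\[
\alpha(\psi_1,\psi_2)=\psi_1\psi_2\,dx+\big((4z_1+4z_2-2q)\psi_1\psi_2+4\psi_1'\psi_2'\big)dt
\]
is closed, and
\begin{equation}\label{dW}
d\cW(\psi_1,\psi_2)=(z_1-z_2)\,\alpha(\psi_1,\psi_2).
\end{equation}
If $z_1=z_2=z$, then $p=\psi_1\psi_2$ solves \eqref{adj}, and $p'''=4(q-z)p'+2q'p$. For solutions $w$ of \eqref{lin} and $p$ of \eqref{adj}, the form
\[
\beta(w,p)=wp\,dx+(6qwp-w''p+w'p'-wp'')\,dt
\]
is closed. Lenard's recursion operator \cite{GGKM}
\[
Rw=-\tfrac14w''+(q+\mu)w+\tfrac12q'f,\qquad f=\p^{-1}w,
\]
maps Schwartz solutions of \eqref{lin} to solutions. For $p=\psi_1\psi_2$ as above,
\begin{equation}\label{parts}
p\,Rw=(z+\mu)pw+\p\,b(f,p),\qquad b(f,p)=(q-z)fp-\tfrac14(f''p-f'p'+fp'').
\end{equation}
Since $Rw=\p(-\frac14w'+\mu f+\frac12qf)+\frac12qw$ and $qw\in L^1$,
\begin{equation}\label{Rb}
\|Rw\|_{X^j}\le C(\|q\|_{H^{j+2}},\mu)\|w\|_{X^{j+2}} .
\end{equation}

Fix $t\ge1$. For $P=(x,t)$ and $Q=(y,0)$ define
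\[
A=\frac{\psi_+(P)\psi_-(Q)}{\cW},\qquad B=\frac{\psi_-(P)\psi_+(Q)}{\cW},\qquad E=A-B .
\]
Then $AB=g(P)g(Q)$. As a function of a variable space-time point $Q$, $E$ is the solution of \eqref{Lax} with Cauchy data $(0,1)$ at $P$. Hence $E$ is entire in $z$. Let
\[
\Omega=\{\lambda>1-\mu,\ |\eta|<1\},\qquad\chi(z)=(z+\mu)^{-4},
\]
and let $\Gamma=\p\Omega$ be positively oriented. Note that $\delta\ge1$ on $\Gamma$. Put
\[
\cK(x,y)=\int_\Gamma\chi\,\big(A^2-2\cdot\one_{x<y}\,AB\big)\,dz .
\]

\begin{lemma}\label{Lrep}
Suppose that $w(0)$ vanishes on $[Y,\infty)$, and let $w_j=R^jw(0)$. Then
\[
f(x,t)-f(x,0)=\frac1{\pi i}\int\cK(x,y)w_4(y)\,dy+O_{L^2}(\|w_0\|_{X^8}).
\]
\end{lemma}
\begin{proof}
Let $\gamma$ be a path from $(Y,0)$ to $P$. The function $H(z)=\int_\gamma\beta(w,E^2)$ is entire. Expand $E^2$, and use closedness to move the path to $-\infty$ for $A^2$ and to $+\infty$ for $B^2$. This gives $H=T-I$, where
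\[
I=\int w_0(y)A^2\,dy,\qquad
T=\int\operatorname{sgn}(x-y)\,G(x,y)^2w(y,t)\,dy-2\int_\gamma\beta(w,AB),
\]
and $G$ is taken at time $t$.

By \eqref{Jost} and one integration by parts, the first term of $T$ is $O(|z|^{-3/2})$. Also $AB=-\frac1{4z}+O(|z|^{-3/2})$, with two derivatives, and $\beta(w,1)=df$. Hence
\[
T=\frac{f(P)}{2z}+O(|z|^{-3/2}).
\]
Integrate $H=T-I$ over the boundary of $\Omega\cap\{\lambda<\lambda_1\}$, and let $\lambda_1\to\infty$. The integral of $H$ vanishes. The integral of $T$ equals its integral over $|z|=\lambda_1$, which tends to $\pi if(P)$. For $y\le Y$ and large $\lambda$, \eqref{Jost} shows that $A^2$ is $O(1/|z|)$ on the right side of the rectangle, and $O(e^{-t\sqrt\lambda})$ on the horizontal sides. Thus $\pi if(P)=\int_\Gamma I\,dz$.

The functions $f_j=\p^{-1}w_j$ are bounded and vanish on $[Y,\infty)$, while $A^2$ decays as $y\to-\infty$. Four applications of \eqref{parts} give $I=\chi\int w_4A^2dy$. Next, closing the contour outside $\Omega$ gives $\int_\Gamma\chi AB\,dz=-2\pi i\Res_{z=-\mu}\chi AB$. Using \eqref{parts} again, now with $p=g$, we find
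\begin{align*}
f(P)-\frac1{\pi i}\int\cK w_4\,dy&=-4\Res_{z=-\mu}\ \chi\,g(P)\int_x^\infty g(y,0)w_4(y)\,dy\\
&=4\sum_{j=0}^3\Res_{z=-\mu}\frac{g(P)\,b(f_j,g)(x,0)}{(z+\mu)^{j+1}} .
\end{align*}

On the circle $|z+\mu|=\frac12$ we have $\Re(q-z)\ge1$, so Kato's inequality gives $|G(x,y)|\le\frac12e^{-|x-y|}$. Let $g_\infty=1/(2\sqrt{-z})$. The resolvent identity, the formula $g'=-\int G^2q'dy$ and the third order equation for $g$ show that $g-g_\infty$ is bounded in $H^3$, uniformly in time. Since $-zg_\infty^2=\frac14$, we get from \eqref{Rb}
\[
g(P)\,b(f_j,g)(x,0)=\tfrac14f_j(x)+O_{L^2}(\|w_0\|_{X^8}).
\]
The terms $\frac14f_j$ contribute exactly $f_0(x)=f(x,0)$ to the sum of residues.
\end{proof}

\subsection{Control of the phase}
Define
\[
N_+=\int_x^\infty|\psi_+|^2,\quad N_-=\int_{-\infty}^x|\psi_-|^2,\quad
\nu_\pm=\frac{|\psi_\pm|^2}{N_\pm},\quad\nu=\nu_++\nu_-,\quad\Lambda=\frac12\log\frac{N_-}{N_+} .
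\]
The functions $\psi_\pm$ have no zeros for $z\notin\Sigma$. So $\Lambda(\cdot,t)$ is an increasing bijection of $\R$, with $\Lambda_x=\nu/2>0$. Put
\[
\Delta=\Lambda(P)-\Lambda(Q),\qquad\cG=\int|G(x,y)|^2dy=\frac{\nu N_+N_-}{|\cW|^2},\qquad a=\sqrt{\nu\cG}.
\]
All these quantities are unchanged under $z\to\bar z$. Directly from the definitions,
\begin{equation}\label{AB}
|A|^2\le a(P)a(Q)e^{-\Delta},\qquad|B|^2\le a(P)a(Q)e^{\Delta}.
\end{equation}

We have $\int\nu(P)e^{-|\Delta|}dx=\int\nu(Q)e^{-|\Delta|}dy=4$. By the Cauchy-Schwarz inequality,
\[
\iint|u_1(x)u_2(y)|\,a(P)a(Q)e^{-|\Delta|}\,dx\,dy\le4\Big(\int|u_1|^2\cG(P)\,dx\Big)^{\frac12}\Big(\int|u_2|^2\cG(Q)\,dy\Big)^{\frac12}.
\]
Hence, for every positive measure $\pi$ in the variable $z$,
\begin{equation}\label{Schur}
\Big\|\int a(P)a(Q)e^{-|\Delta|}\,d\pi(z)\Big\|_{L^2_y\to L^2_x}\le4\sup_{P'\in\R^2}\int\cG(P';z)\,d\pi(z).
\end{equation}

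The rank one operator $\one_{(x,\infty)}(L-z)^{-1}\one_{(-\infty,x)}$ has norm $\sqrt{N_+N_-}/|\cW|$, which is therefore at most $1/\delta$. On an interval $I$ of length $1/\kappa$, the first equation of \eqref{Lax} gives
\begin{equation}\label{loc}
\sup_I\big(|\psi|^2+\kappa^{-2}|\psi'|^2\big)\lesssim\kappa\int_I|\psi|^2 .
\end{equation}
These two facts imply
\begin{equation}\label{crude}
\nu\lesssim\kappa,\qquad|g|\le\frac\nu{2\delta},\qquad\cG\le\frac\nu{\delta^2}.
\end{equation}

The next lemma is the key point. In (ii), the factor $1/\delta$ does not multiply $t$.

\begin{lemma}\label{Lphase}
Define $X(\tau)$ by $\Lambda(X(\tau),\tau)=\Lambda(y,0)$. For $t\ge1$ and $z\notin\Sigma$:
\par (i) $|X(t)-y|\lesssim\kappa^2t$;
\par (ii) $|\nabla_z\Delta|\lesssim\kappa t+(1+|\Delta|)/\delta$.
\end{lemma}
\begin{proof}
Let $m_\pm=\psi_\pm'/\psi_\pm$, $p=\nu_+/\nu$ and $\sigma^2=p|m_+|^2+(1-p)|m_-|^2$. Since $dN_\pm=\mp\alpha(\psi_\pm,\bar\psi_\pm)$,
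\begin{equation}\label{dL}
d\Lambda=\frac\nu2\big(dx+(8\lambda-2q+4\sigma^2)\,dt\big).
\end{equation}

\emph{Proof of (i).} By \eqref{crude}, $N_\pm$ vary by a bounded factor on an interval $I$ of length $1/\kappa$. So \eqref{loc} gives $\int_I\nu\sigma^2\lesssim\kappa^2\int_I\nu$. The average $\bar\Lambda(x)=\kappa\int_x^{x+1/\kappa}\Lambda$ thus satisfies $|\bar\Lambda_t|\le C\kappa^2\bar\Lambda_x$, and
\[
\bar\Lambda(y-C\kappa^2t,t)\le\bar\Lambda(y,0)\le\bar\Lambda(y+C\kappa^2t,t).
\]
Since $\Lambda(x)\le\bar\Lambda(x)\le\Lambda(x+1/\kappa)$, (i) follows. By \eqref{dL}, $4\sigma^2=-X'-8\lambda+2q$ along the curve $X$. Hence, along this curve,
\begin{equation}\label{sig}
\int_0^t\sigma^2d\tau\lesssim\kappa^2t,\qquad\int_0^t\sigma\,d\tau\lesssim\kappa t .
\end{equation}

\emph{Proof of (ii).} Let $\Xi=\cW(\p_z\psi_+,\psi_-)/\cW$. Fix a point $(x,\tau)$. The function $\p_z\psi_+-\Xi(x,\tau)\psi_+$ on $(x,\infty)$ has zero Wronskian with $\psi_-$ at $x$. It therefore continues to the left, in a $C^1$ way, as a multiple of $\psi_-$. The continued function is $(L-z)^{-1}(\one_{(x,\infty)}\psi_+)$, whose norm is at most $N_+^{1/2}/\delta$. Thus
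\[
\p_z\log N_+=\frac1{N_+}\int_x^\infty\bar\psi_+\p_z\psi_+=\Xi+O(1/\delta).
\]
In the same way, $\p_z\log N_-=\p_z\cW/\cW-\Xi+O(1/\delta)$. Since $\cW$ is constant in $(x,\tau)$,
\[
\p_z\Delta=-\big(\Xi(P)-\Xi(Q)\big)+O(1/\delta).
\]
Differentiating \eqref{dW} in $z_1$ gives
\[
d\Xi=g\big(dx+(8z-2q+4m_+m_-)\,dt\big).
\]
We integrate this form from $Q$ along $X$, and then horizontally from $(X(t),t)$ to $P$. By \eqref{crude}, the horizontal part is at most $|\Delta|/\delta$. Along $X$,
\[
d\Xi=\big(8i\eta g+4g(m_+m_--\sigma^2)\big)\,d\tau,\qquad|\eta g|\lesssim\kappa .
\]

It remains to bound $g(m_+m_--\sigma^2)$. Integrating $\p_x\Im(\bar\psi\psi')=-\eta|\psi|^2$ gives $\Im m_\pm=\pm\eta/\nu_\pm$. Hence $m_0=pm_++(1-p)m_-$ is \emph{real}. Let $D=m_--m_+=1/g$. Then $m_+=m_0-(1-p)D$, $m_-=m_0+pD$ and $\sigma^2=m_0^2+p(1-p)|D|^2$. Therefore
\[
|g(m_+m_--\sigma^2)|=\big|(2p-1)m_0-p(1-p)(D+\bar D)\big|\le2\sigma .
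\]
Now \eqref{sig} proves (ii), because $\Delta$ is real and so $|\nabla_z\Delta|=2|\p_z\Delta|$.
\end{proof}

For $z=\lambda+i\eta\in\bar\Omega$ put
\[
\eta_0=\frac1{t\sqrt{\lambda+\mu}}\asymp\frac1{\kappa t},\qquad z^*=\lambda+i\max(|\eta|,\eta_0).
\]
The map $z\mapsto z^*$ is Lipschitz, uniformly in $t\ge1$.

\begin{lemma}\label{Laxis}
If $z\in\bar\Omega$ and $|\Delta(z^*)|\le1$, then $|E(z)|^2\lesssim a(P;z^*)\,a(Q;z^*)$.
\end{lemma}
\begin{proof}
For $|\eta|\ge\eta_0$ this is \eqref{AB}. Let $|\eta|<\eta_0$, and consider $\zeta$ with $|\Re\zeta-\lambda|<2\eta_0$ and $0<\Im\zeta<2\eta_0$. There Lemma \ref{Lphase}(ii) gives $|\nabla\log(1+|\Delta|)|\lesssim1/\Im\zeta$. Integrating from $z^*$, we get $1+|\Delta(\zeta)|\lesssim(\eta_0/\Im\zeta)^C$.

In the upper half-plane $\cG=\Im g/\Im\zeta$, so that
\[
a^2=\Im g\,\Big(\frac1{\Im m_+}+\frac1{-\Im m_-}\Big).
\]
The functions $\Im g$, $\Im m_+$ and $-\Im m_-$ are positive and harmonic. Harnack's inequality gives $a(\zeta)\lesssim(\eta_0/\Im\zeta)\,a(z^*)$. By \eqref{AB} and reflection,
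\[
\frac{|E(\zeta)|^2}{a(P;z^*)a(Q;z^*)}\le\exp\Big(C\big(\eta_0/|\Im\zeta|\big)^C\Big)
\]
on the square with center $\lambda$ and side $4\eta_0$.

We now use Levinson's $\log\log$ theorem \cite{Lev}, \cite[VII.D]{Koo}. It states that if $\mathfrak m:(0,2)\to[e,\infty)$ is decreasing and $\int_0^2\log\log\mathfrak m<\infty$, then the holomorphic functions on $(-2,2)^2$ that are bounded by $\mathfrak m(|\Im\zeta|)$ are uniformly bounded on compact subsets. After rescaling by $\eta_0$, it gives the claim.
\end{proof}

\subsection{Kernel estimates}
\begin{lemma}\label{Lker}
For $t\ge1$, the operator with kernel $\cK$ has norm $O(\ell(t))$ on $L^2$.
\end{lemma}
\begin{proof}
Fix a smooth $\Theta:\R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. Put
\[
\theta(z)=\Theta(\Delta(z^*)),\qquad\iota(z)=\one_{\Delta(z^*)<0}.
\]
For fixed $x,y,t$, \eqref{Jost} gives $\Delta=2\Im\big(\sqrt z\,(x-y+4zt)\big)+o(1)$ as $|z|\to\infty$. So $\Delta(z^*)\ge12-o(1)$ as $\lambda\to\infty$, and $\theta$ is a Lipschitz function with compact support in $\bar\Omega$.

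Write $A^2=(1-\theta)A^2-\theta B^2+2\theta AB+\theta E^2$, and apply Stokes' theorem to the last term. Since $\chi E^2$ is holomorphic on $\bar\Omega$, we get $\cK=\cK_1+\cK_2+\cK_3$, with
\begin{align*}
\cK_1&=\int_\Gamma\chi\big((1-\theta)A^2-\theta B^2+2(\theta-\iota)AB\big)\,dz,\\
\cK_2&=2\int_\Gamma\chi\,(\iota-\one_{x<y})AB\,dz,\qquad
\cK_3=2i\iint_\Omega\chi E^2\,\p_{\bar z}\theta\,d\lambda\,d\eta .
\end{align*}

\emph{Estimate of $\cK_1$.} On $\Gamma$ we have $\Delta(z)=\Delta(z^*)$, except on the segment $\lambda=1-\mu$, $|\eta|<1/t$. On that segment $|\nabla\Delta|\lesssim t+|\Delta|$. So everywhere on $\Gamma$, $\Delta(z^*)\ge-1$ implies $\Delta(z)\ge-C$, and $\Delta(z^*)\le1$ implies $\Delta(z)\le C$. By \eqref{AB}, the bracket in $\cK_1$ is $O(a(P)a(Q)e^{-|\Delta|})$. By \eqref{Schur} and \eqref{crude}, the norm of $\cK_1$ is $\lesssim\int_\Gamma|\chi|\kappa\,|dz|\lesssim1$.

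\emph{Estimate of $\cK_2$.} If $\iota\ne\one_{x<y}$, then $x$ lies between $y$ and the point $X(t)$ associated with $z^*$. Hence $|x-y|\lesssim\kappa^2t$ by Lemma \ref{Lphase}(i). By \eqref{crude}, $|AB|\lesssim\kappa^2$ on $\Gamma$. So the norm of $\cK_2$ is $\lesssim t\int_\Gamma|\chi|\kappa^4|dz|\lesssim t$.

\emph{Estimate of $\cK_3$.} Since $\delta(z^*)\ge\eta_0$, Lemma \ref{Lphase}(ii) gives $|\p_{\bar z}\theta|\lesssim\kappa t\,\one_{|\Delta(z^*)|\le1}$. By Lemma \ref{Laxis} and \eqref{Schur}, the norm of $\cK_3$ is
\[
\lesssim t\,\sup_{P'}\iint_\Omega(\lambda+\mu)^{-7/2}\,\cG(P';z^*)\,d\lambda\,d\eta .
\]
By the spectral theorem, $\cG(P';z)=\int|\lambda'-z|^{-2}d\varrho(\lambda')$ for a positive measure $\varrho$ on $\Sigma$, with
\[
\int\frac{d\varrho(\lambda')}{\lambda'+\mu}=g(P';-\mu)\le\frac12 .
\]
Now
\[
\int_{-1}^1\frac{d\eta}{|\lambda'-z^*|^2}\lesssim\min\Big(\frac1{|\lambda-\lambda'|+\eta_0},\ \frac1{|\lambda-\lambda'|^2}\Big).
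\]
Integrate this against $(\lambda+\mu)^{-7/2}d\lambda$, treating $|\lambda-\lambda'|\le1$ and $|\lambda-\lambda'|>1$ separately. The result is $O\big(\log(2+t)/(\lambda'+\mu)\big)$. So the norm of $\cK_3$ is $O(\ell(t))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmlin}}]
On bounded time intervals, $S(t)w$ depends continuously on $q(0)$ and $w$. An element of $X^j$ is an $H^j$ limit of test functions with comparable $X^j$ norms: cut off its primitive and mollify. So we may assume that $q$ and $w$ are Schwartz. Constants now depend on $\|q(0)\|_{H^{k+20}}$.

We claim that
\begin{equation}\label{ind}
\|w(t)\|_{H^{2j-1}}\lesssim\ell(t)\|w(0)\|_{X^{2j+8}},\qquad 0\le 2j\le k+2 .
\end{equation}
For $j=0$ this follows from Proposition \ref{Pkey}. Assume it for $j$, and use
\[
w''=-4Rw+4(q+\mu)w+2q'f .
\]
The first term on the right is bounded in $H^{2j-1}$ by \eqref{Rb} and by \eqref{ind} for the solution $Rw$. The second is bounded by \eqref{ind}. For the third, $f(0)$ is bounded, and $f(t)-f(0)$ is controlled in $H^{2j}$ by Proposition \ref{Pkey} and \eqref{ind}. This proves \eqref{ind} for $j+1$, and hence the first estimate of the theorem.

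By the symmetry $(x,t)\to(-x,-t)$, these bounds also hold backward in time. Let $f$ solve \eqref{adj} with $f(t)=\varphi\in C_c^\infty$. Then $\int wf\,dx$ is conserved, and $\|f(0)\|\lesssim\ell(t)\|\varphi\|_{H^9}$ by Proposition \ref{Pkey}. This is the second estimate.
\end{proof}

We need two nonlinear consequences. At time $t$, put
\[
\tn{e}=\|e\|_{H^{-11}}+(1+t)^{-1}\|e\|_{H^k}.
\]

\begin{corollary}\label{Cor}
Let $q_0,q_1$ lie in a bounded subset of $H^{k+21}$.
\par (i) We have
\[
\|\Phi_tq_0-\Phi_tq_1\|_{H^k}\lesssim\ell(t)\|q_0-q_1\|_{X^{k+10}},\qquad\tn{\Phi_tq_0-\Phi_tq_1}\lesssim\ell(t)\|q_0-q_1\|_{H^{k+13}} .
\]
\par (ii) Let $\Upsilon(x)=x+\xi(x)$ with $\|\xi'\|_{H^{k+21}}\le\frac12$; the function $\xi$ may be unbounded. Then
\[
\tn{\Phi_t(q_0\circ\Upsilon^{-1})\circ\Upsilon-\Phi_tq_0}\lesssim\ell(t)\|\xi'\|_{H^{k+21}} .
\]
\end{corollary}
\begin{proof}
The function $S(t)w-w$ solves \eqref{lin} with zero data and forcing $\p(6qw-w'')$. By Duhamel's formula and Theorem \ref{thmlin},
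\begin{equation}\label{Sw}
\tn{S(t)w}\lesssim\ell(t)\|w\|_{H^{k+13}} .
\end{equation}
Integrating this bound and Theorem \ref{thmlin} along the segment from $q_0$ to $q_1$ gives (i).

For (ii), we may assume by approximation that $q_0$ and $\xi'$ are test functions. Let $\Upsilon_\theta=\mathrm{id}+\theta\xi$, $q(t)=\Phi_t(q_0\circ\Upsilon_\theta^{-1})$ and $\zeta=\xi\circ\Upsilon_\theta^{-1}$, for $0\le\theta\le1$. Then
\[
\p_\theta\big(q(t)\circ\Upsilon_\theta\big)=-e\circ\Upsilon_\theta,\qquad e=S(t)\big(\zeta q_x(0)\big)-\zeta q_x(t).
\]
Composition with $\Upsilon_\theta$ is bounded on $H^{-11}$ and $H^k$. So it suffices to prove $\tn e\lesssim\ell(t)\|\zeta'\|_{H^{k+12}}$.

The function $e$ solves \eqref{lin} with zero data and forcing
\[
6\zeta'qq_x-3\zeta'q_{xxx}-3\zeta''q_{xx}-\zeta'''q_x .
\]
This forcing is $O(\|\zeta'\|_{H^{k+12}})$ in $H^{k+10}\cap L^1$, which gives the $H^k$ bound.

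For the other bound, let $f$ solve \eqref{adj} with $f(t)=\varphi\in C_c^\infty$, and let $f_1=\p^{-1}Rf_x$. Then $fq_x=\p F$, where $F=-\frac12f_{xx}+2(q+\mu)f-2f_1$. Hence
\[
\la e,\varphi\ra=\int\zeta\,\p\big(F(0)-F(t)\big)\,dx=-\int\zeta'\big(F(0)-F(t)\big)\,dx .
\]
Apply Proposition \ref{Pkey} backward to $f$ and $f_1$, and \eqref{ind} with $j=1$ to $f_x$. This gives $\|F(0)-F(t)\|\lesssim\ell(t)\|\varphi\|_{H^{11}}$, as required.
\end{proof}

\section{Control of the remainder}
\subsection{Reduction}
We return to the moving frame of \eqref{EPs}, and assume \eqref{prep}. Then $r(0)$ is bounded in $H^s$ and $\|r_-(0)\|_{H^{s-2}}\lesssim\e$, so Propositions \ref{Plife} and \ref{Pminus} apply. Put
\[
\tau=\frac t{2V},\qquad p=-\frac V3r_+,\qquad b=\frac{2V}\e r_- .
\]
Both $p$ and $b$ are $\cO$ for $t\le c_0/\e$. By \eqref{r} and \eqref{Flow},
\begin{equation}\label{pb}
p_\tau=K_3(p)+\e P(p)-\e bp_x+\e^2\cX,\qquad b_\tau=\frac{4V^2}\e b_x+\cX ,
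\end{equation}
where $P(p)=\alpha_0\p^5p+\alpha_1pp_{xxx}+\alpha_2p_xp_{xx}$, with constants $\alpha_j$ depending only on $T_i$.

The next lemma is Kodama's normal form \cite{Kod,HiKo}, written as a change of variables that also removes the term $bp_x$.

\begin{lemma}\label{LK}
There are constants $\beta_1,\beta_2,\beta_3$ and a function $\xi(\tau,x)$, with
\[
\xi(0,0)=0,\qquad\xi_x=\beta_3p-\frac{\e b}{4V^2},\qquad\|\xi_\tau\|_{L^\infty}\lesssim1,\qquad\xi_{\tau x}=\cO,
\]
such that the following holds. Define $\Upsilon_\tau$, $\tilde p$ and $q$ by
\[
\Upsilon_\tau(x)=x+\e\xi(\tau,x),\qquad q(\tau)\circ\Upsilon_\tau=\tilde p=p+\e(\beta_1p_{xx}+\beta_2p^2).
\]
Then $q=\cO$ and
\begin{equation}\label{qeq}
q_\tau=K_3(q)+\e\alpha_0K_5(q)+\e^2\cX .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{pb},
\[
\p_\tau\Big(\beta_3p-\frac{\e b}{4V^2}\Big)=\p\big(\beta_3(3p^2-p_{xx})-b\big)+\e\cX .
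\]
So there is $\xi$ with the stated $\xi_x$ and with
\[
\xi_\tau=\beta_3(3p^2-p_{xx})-b+\e B,\qquad\|B\|_{L^\infty}\lesssim1,\quad B_x=\cO .
\]
For small $\e$, the map $\Upsilon_\tau$ is a diffeomorphism. Composition with $\Upsilon_\tau^{\pm1}$ preserves the classes $\cO$ and $\cX$, because the Jacobian is $1+\e\cO$. Note also that $B\,\p\cO=\p(B\cO)-B_x\cO=\cX$.

Let $\mathcal D=(1+\e\xi_x)^{-1}\p$. By the chain rule,
\[
\big(q_\tau-K_3(q)\big)\circ\Upsilon_\tau=\tilde p_\tau-\e\xi_\tau\mathcal D\tilde p+\mathcal D^3\tilde p-6\tilde p\,\mathcal D\tilde p .
\]
Insert \eqref{pb} and expand in $\e$. The two terms $\e bp_x$ cancel. Every term of order $\e^2$ is of the form $\p\cO$, $\cO\cdot\cO$ or $B\p\cO$, or is the remainder in \eqref{pb}. We obtain
\[
\e\Big[P(p)+12\beta_1p_xp_{xx}+6\beta_2(p_xp_{xx}-p^2p_x)-3\beta_3(pp_{xxx}+p_xp_{xx}-p^2p_x)\Big]+\e^2\cX .
\]
Choose $\beta_3$, $\beta_2$, $\beta_1$ in turn, so that the coefficients of $pp_{xxx}$, $p^2p_x$, $p_xp_{xx}$ in the bracket are those of $\alpha_0K_5(p)$. Since $K_5(p)=K_5(q)\circ\Upsilon_\tau+\e\cX$, \eqref{qeq} follows.
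\end{proof}

\subsection{Error estimates}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take $s_0$ so large that all the norms used below are controlled by $H^{s-s_*}$. Part 1) follows from Proposition \ref{Plife} and Lemma \ref{LF}.

\emph{Proof of 2).} Let $Q(\tau)=-\frac{V^2}3n^{(1)}(t)=\Phi_\tau Q(0)$. By \eqref{Poi} and Proposition \ref{Pminus},
\begin{equation}\label{back}
U^\e-U^{(1)}=-\frac3{V^2}(1,V,1)(\tilde p-Q)+\e\cO .
\end{equation}
By \eqref{qeq}, \eqref{comm5} and Theorem \ref{thmlin}, for $0\le\tau'\le\tau$,
\begin{align*}
\frac d{d\tau'}\Phi_{\tau-\tau'}(q(\tau'))&=d\Phi_{\tau-\tau'}(q(\tau'))\big[\e\alpha_0K_5(q(\tau'))+\e^2\cX\big]\\
&=\e\alpha_0K_5\big(\Phi_{\tau-\tau'}q(\tau')\big)+O_{H^k}\big(\e^2\ell(\tau)\big).
\end{align*}
The first term is $O(\e)$ in $H^k$, by the KdV conservation laws. Integrating and using $\e\tau\lesssim1$, we get $\|q(\tau)-\Phi_\tau q(0)\|_{H^k}\lesssim\e\ell(\tau)$.

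The bounds on $\xi_\tau$ give $\|q(\tau)\circ\Upsilon_\tau-q(\tau)\circ\Upsilon_0\|_{H^k}\lesssim\e\tau$. Therefore
\begin{equation}\label{almost}
\tilde p(\tau)=\Phi_\tau\big(\tilde p(0)\circ\Upsilon_0^{-1}\big)\circ\Upsilon_0+O_{H^k}\big(\e\ell(\tau)\big).
\end{equation}
We have $\Upsilon_0'-1=\e\cO$ and $\tilde p(0)-Q(0)=\e\cO$. So Corollary \ref{Cor}(ii) and (i) give $\tn{\tilde p-Q}\lesssim\e\ell(\tau)$. By \eqref{back},
\[
\|U^\e-U^{(1)}\|_{H^{-11}}+(1+t)^{-1}\|U^\e-U^{(1)}\|_{H^k}\lesssim\e\ell(t).
\]
Interpolation gives \eqref{err}. Interpolating instead between $H^{-11}$ and the uniform bound in $H^{s-1}$ gives \eqref{conv}.

\emph{Proof of 3).} Now $p(0)=\cX$, $r_-(0)=\e\cX$ and $\tilde p(0)-Q(0)=\e\cX$. In particular $\xi(0,\cdot)$ is bounded. So composition with $\Upsilon_0^{\pm1}$ changes a function of class $\cO$ by $\e\cO$. Moreover, uniformly in $x$,
\[
\int_0^{\Upsilon_0(x)}q(0)=\int_0^x\tilde p(0)\,(1+\e\xi_x)=\int_0^{\Upsilon_0(x)}\tilde p(0)+O(\e).
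\]
Hence $q(0)-Q(0)=\e\cX$. The claim follows from \eqref{back}, \eqref{almost} and the first estimate of Corollary \ref{Cor}(i).

\emph{Proof of 4).} At $t=0$,
\[
c\rho=Vn_0^{(1)}+\e\Big(Vn_0^{(2)}-\frac V2(n_0^{(1)})^2+\frac1{2V}\p^2n_0^{(1)}\Big)+O_{H^{s-4}}(\e^2).
\]
So \eqref{rel2} gives $\|r_-(0)\|_{H^{s-4}}\lesssim\e^2$, and Proposition \ref{Pminus} gives $b=\e(1+\tau)\cO$.

Write $p(0)=Q(0)+\e Q_1(0)+\e^2\cO$, with $Q_1(0)$ independent of $\e$. Let $Q_1$ solve \eqref{lin}, linearized about $Q$, with forcing $P(Q)$. By \eqref{pb}, $e=p-Q-\e Q_1$ solves the same linear equation with data $\e^2\cO$ and forcing
\[
3\p\big((p-Q)^2\big)+\e\big(P(p)-P(Q)\big)-\e bp_x+\e^2\cX .
\]
The proof of 2), with $k$ replaced by $k+15$, shows that $\|p-Q\|_{H^{k+15}}\lesssim\e(1+\tau)\ell(\tau)$. So the forcing is $O(\e^2(1+\tau)^2\ell(\tau)^2)$ in $X^{k+10}$. By \eqref{Sw}, Theorem \ref{thmlin} and Duhamel's formula,
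\[
\|e\|_{H^k}\lesssim\e^2(1+\tau)^3\ell(\tau)^3\lesssim\e^2(1+\tau)^7 .
\]
Finally, the definition of $r_\pm$ and \eqref{Poi} give
\[
U^\e=-3V^{-2}(1,V,1)p+\e\mathcal P(p)+\e^2(1+\tau)\cO,
\]
with a fixed vector $\mathcal P$ of differential polynomials. The claim follows with $U^{(2)}=-3V^{-2}(1,V,1)Q_1+\mathcal P(Q)$.
\end{proof}

\appendix
\section{}
Here we prove the two lemmas stated in Section 2.1.

\begin{proof}[Proof of Lemma \ref{LF}]
Let $\|y\|_{\mathcal Y}=\|J^{1/2}y\|_{H^s}$. The weight $\la\xi\ra^s/\la h\xi\ra$ is nondecreasing in $|\xi|$, doubling, and at least $\la\xi\ra^{s-1}$. So $\mathcal Y\subset H^{s-1}$ is a Banach algebra, uniformly in $h$. Since $J^{1/2}\le c$, we have $\|\rho\|_{\mathcal Y}\lesssim K$.

The contraction principle solves \eqref{Poi} in $\mathcal Y$. It gives $\Psi=\Psi_2+\e\Psi_3+\e^2J\,O_{\mathcal Y}(1)$, where
\[
\Psi_2=\tfrac12J\big(\rho^2-(J\rho)^2\big),\qquad\Psi_3=J\big(\tfrac16\rho^3-\tfrac16(J\rho)^3-\Psi_2J\rho\big).
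\]
Put $F^{(2)}_\sigma=\frac\sigma2[c,v]\p\rho+\frac12\p\Psi_2$ and $F^{(3)}_\sigma=\frac12\p(\Psi-\Psi_2)$.

\emph{Estimate of $F^{(2)}$.} Up to constants, the functions $f$ are
\[
\frac{\xi\,(c(\xi+\eta)-c(\xi))}{c(\xi)}\qquad\text{and}\qquad\frac{(\xi+\eta)J(\xi+\eta)\,(1-J(\xi)J(\eta))}{c(\xi)c(\eta)} .
\]
Both are odd and vanish to third order at the origin. The bound \eqref{fb} follows from Peetre's inequality and from
\[
|c^{(i)}(\xi)|\lesssim c(\xi)\la\xi\ra^{-i},\qquad c(\xi)\gtrsim\la\xi\ra^{-1},\qquad c(\xi+\eta)\lesssim\la\eta\ra c(\xi).
\]

By symmetry, consider the region $|\eta|\le|\xi|$. There
\[
|f|\lesssim\min(1,|\xi|^3)\la\eta\ra^3,\qquad|\p_\eta f|\lesssim\min(1,\xi^2)\la\eta\ra^3 .
\]
This gives $\|F^{(2)}\|_{H^{s-1}}\lesssim1$ and $\|F^{(2)}\|_{H^{s-3}}\lesssim\e$. It also gives
\begin{align*}
(\xi+\eta)^sh^{-1}f(h\xi,h\eta)&=\xi^{s+1}m(h\xi)+O(|\xi|^s\la\eta\ra^4),\\
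(\xi+\eta)^{s-2}h^{-1}f(h\xi,h\eta)&=\e\xi^{s+1}\tilde m(h\xi)+O(\e|\xi|^s\la\eta\ra^4),
\end{align*}
where $m=f(\xi,0)/\xi$ and $\tilde m=f(\xi,0)/\xi^3$ belong to $S^{-1}$. The main terms can be extended to $|\eta|>|\xi|$ with errors of the same size in $L^2$, because $|\xi|^{s+1}\le|\eta|^s|\xi|$ there. Hence $\p^sF^{(2)}\in\cA$ and $\p^{s-2}F^{(2)}\in\e\cA$.

\emph{Estimate of $F^{(3)}$.} The operator $J$ maps $\mathcal Y$ boundedly to $H^s$, so $\|F^{(3)}\|_{H^{s-1}}\lesssim\e$. The operator $\p^{s+1}J:\mathcal Y\to L^2$ has norm at most $1/h$. So the term $\e^2J\,O_{\mathcal Y}(1)$ contributes $O_{L^2}(\e)$ to $\p^sF^{(3)}$.

The term $\Psi_3$ is a sum of trilinear multipliers in $r$ with symbols $\mathfrak t(h\xi_1,h\xi_2,h\xi_3)$. Each $\mathfrak t$ is a constant times $J(\sum\xi_i)/\prod c(\xi_i)$ times values of $J$ at partial sums. Let $\xi$ be the largest frequency and $\eta\in\R^2$ the other two. Then $|\mathfrak t|+|\nabla_\eta\mathfrak t|\lesssim\la\xi\ra^{-1}\la\eta\ra^C$ with an absolute $C$, and $\mathfrak t(\cdot,0)\in S^{-1}$. Thus
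\[
(\xi+\eta_1+\eta_2)^{s+1}\mathfrak t(h\xi,h\eta)=\xi^{s+1}\mathfrak t(h\xi,0)+O(|\xi|^s\la\eta\ra^{C+1}).
\]
As before, $\p^{s+1}\Psi_3\in\cA$. This completes the proof of \eqref{Ftop}.

\emph{Proof of \eqref{Flow}.} Since $J\rho=\rho+\e\rho_{xx}+\e^2\cO$, we have $\Psi_2=-\e\rho\rho_{xx}+\e^2\cO$ and $\Psi_3=\e\cO$. Also
\[
[c,v]\p\rho=\frac\e{2V}[\p^2,v]\p\rho+\e^2[c_4\p^4,v]\p\rho,\qquad\rho=\frac{r_+-r_-}V+\e\cO .
\]
Every remainder in $F_\sigma$ is therefore $\e^2\p\cO$ or $\e^2\cO\cdot\cO$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lgrad}]
A monomial of the gradient has at most $2s-j$ derivatives in total. Let $i$ be the highest order of derivative in it.

Suppose first that $i<2s-j$, and pair the monomial with $Z\in H^{s-j-1}$. If $i\le s$, at most two factors have order $s$ and the others are bounded, so the pairing is $O(\|Z\|_{H^1})$. If $i>s$, move $i-s$ derivatives onto the product of $Z$ and the other factors. Each of those factors has order at most $2s-j-i$. So they and $Z$ belong to the algebra $H^{i-s}$, and the pairing is $O(\|Z\|_{H^{s-j-1}})$.

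If $i=2s-j$, the monomial is $a\,\p^{2s-j}r_\sigma$, where $a$ contains no derivatives. It differs from $\p^{s-j}(aW_\sigma)$ by monomials of the first kind.
\end{proof}

\end{document}
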